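\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{\it Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}{Example}
\newtheorem*{examples}{Examples}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bY}{\mathbf Y}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title[Critical interactions and propagation of chaos]{Non-local particle systems, critical interactions and propagation of chaos}
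\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ particles driven by independent $\alpha$-stable noises, $1<\alpha\le2$, with a general mean-field interaction in a critical Morrey class. We prove weak existence, conditional uniqueness in law and the Feller property under a smallness condition that does not depend on $N$. For Hardy-type kernels the uniqueness is unconditional. Under the same condition the McKean-Vlasov SDE is well posed for every initial law, and chaos propagates in total variation at the optimal rate $1/N$. If the smallness holds at all scales, the estimate is uniform in time. The main tool is a weighted gradient bound for the $N$-particle Kolmogorov equation, obtained by removing one or two particles from the system.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the system of $N$ interacting particles
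\begin{equation}\label{syst}
X^i_t=X^i_0+\int_0^t b^i(s,X_s)\,ds+Z^i_t,\qquad
b^i(t,x):=\frac1N\sum_{j\ne i}K(t,x^i,x^j),
\end{equation}
and its formal limit as $N\to\infty$, the McKean-Vlasov SDE
\begin{equation}\label{mv}
Y_t=Y_0+\int_0^t\bar b(s,Y_s)\,ds+Z_t,\qquad
\bar b(t,x):=\int K(t,x,y)\,\mu_t(dy),\quad \mu_t:=\Law Y_t .
\end{equation}
Here $Z,Z^1,\dots,Z^N$ are independent L\'evy processes in $\R^d$, $d\ge1$, with generator $-(-\Delta)^{\alpha/2}$, $1<\alpha\le2$. The kernel $K$ is Borel measurable, and we restrict only its absolute value.

The model kernel is
\begin{equation}\label{hardy}
K(x,y)=-\kappa\frac{x-y}{|x-y|^\alpha}\mathbf 1_{x\ne y},\qquad\kappa>0 .
\end{equation}
It gives the Keller-Segel system if $\alpha=d=2$, and the fractional Keller-Segel system in the fair competition regime if $\alpha<2$. This kernel scales exactly as the noise does, so the size of $\kappa$ matters. For large $\kappa$, the system of two particles started at the same point has no weak solution, cf.\ \cite[Example 1]{KY}.

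Kinzebulatov and Yue \cite{KY} developed a theory of $\alpha$-stable SDEs with general drifts of this critical order. For \eqref{syst}, their admissible strength of interaction tends to zero as $N\to\infty$, and they point out that the question of well-posedness therefore remains unsettled. For \eqref{mv} they obtain an a priori estimate. What one would like to know is whether there is a \emph{fixed} positive strength for which \eqref{syst} is well posed for all $N$ and converges to \eqref{mv}. We show that this is so in the whole critical Morrey class, and we find the rate of convergence.

\begin{definition*}
For $p>1$, $0<R\le\infty$ and a Borel function $V:\R^d\to[0,\infty]$, put
$$
\|V\|_{p,R}:=\sup_{x\in\R^d,\ 0<r<R}r^{\alpha-1}\Big(\fint_{B_r(x)}V^p\,dy\Big)^{1/p}.
$$
\end{definition*}

Our assumption is
\begin{equation}\label{cond}
|K(t,x,y)|\le V(x-y),\qquad \|V\|_{p,R}\ \text{is sufficiently small},
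\end{equation}
where the required smallness depends on neither $N$ nor $R$.

\begin{examples}
1.~If $d>\alpha-1$, then $V(x)=\kappa|x|^{1-\alpha}$ with small $\kappa$ is admissible, with $R=\infty$ and $p<\frac d{\alpha-1}$. So is every $V$ with small norm in $L^{\frac d{\alpha-1},\infty}$. The singular set may be dense.

2.~The same is true of $V(x)=\kappa\,{\rm dist}(x,E)^{1-\alpha}$, where $E$ is a subspace of codimension greater than $p(\alpha-1)$. For $\alpha<2$ this includes hyperplanes.

3.~If $d>\alpha-1$, every $V\in L^{\frac d{\alpha-1}}+L^\infty$ is admissible, whatever its size: take $R$ small.

4.~The Morrey condition of \cite[Theorem 3]{KY} is the case $p=\frac{1+\epsilon}{\alpha-1}$, $R=\infty$.
\end{examples}

In short, we prove the following (see Theorems \ref{thm1}--\ref{thm3} for the precise statements).

\begin{theorem*}
Assume \eqref{cond}.
\begin{enumerate}[label={\rm(\roman*)}]
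\item For every $N$ and every initial law, \eqref{syst} has a weak solution. It is unique in law among the solutions whose drift is $q$-integrable in time, where $q>1$ is fixed close to $1$. The same holds for \eqref{mv}. If $V(x)=\kappa|x|^{1-\alpha}$, the uniqueness holds among all weak solutions.
\item If the initial positions are i.i.d.\ with an arbitrary law $\mu_0$, then
$$
\big\|\Law(X^1_t,\dots,X^k_t)-\mu_t^{\otimes k}\big\|_{\rm TV}\le Ce^{Ct/R^\alpha}\,\frac{k^2}{N}.
$$
In particular, for $R=\infty$ the bound is uniform in time.
\end{enumerate}
\end{theorem*}

No density, entropy or moment of $\mu_0$ is needed. For instance, all particles may start at one point.

\begin{example}[Optimality of the rate]\label{ex_opt}
Let $d\ge2$, $X_0=0$ and $K(t,x,y)=(\delta\,{\rm sign}\,y_2,0,\dots,0)$ with $\delta>0$, where $y_2$ is the second coordinate of $y$. Then $\|\Law(X^1_1,X^2_1)-\mu_1^{\otimes2}\|_{\rm TV}\ge c\delta/N$ for all large $N$, with $c>0$. See Appendix \ref{app}.
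\end{example}

\subsection{Literature}

1.~\emph{General critical interactions.} Theorem 3 of \cite{KY}, which builds on \cite{KM}, constructs a Feller family of solutions of \eqref{syst} for weakly form-bounded kernels. Its proof requires a form-bound of order $1/N$. For $\alpha=2$, $d\ge3$ and form-bounded kernels, Kinzebulatov \cite{Ki} constructs a strong Markov family of solutions under an explicit condition that survives the limit $N\to\infty$, but the conditional uniqueness in law requires a strength that tends to zero. For $\alpha=d=2$ the kernel \eqref{hardy} is not locally square integrable, and the admissible strength in \cite{BK} also tends to zero. These papers do not treat the mean-field limit.

2.~\emph{Brownian particles with structured kernels.} For the Keller-Segel kernel, see Fournier-Jourdain \cite{FJ} and the recent proof of uniqueness in law up to blow-up by Tardy \cite{Ta}. Quantitative mean-field limits for vortex and logarithmic interactions are due to Jabin-Wang \cite{JW}, Bresch-Jabin-Wang \cite{BJW} and Chodron de Courcel-Rosenzweig-Serfaty \cite{CRS}, among others. Lacker \cite{La} found the sharp local rate $k/N$, and S.~Wang \cite{Wa} extended it to divergence-free $W^{-1,\infty}$ kernels at high temperature. Several of these results allow larger strengths than ours, or have a better dependence on $k$. In the singular cases they use the form of the kernel, and the rates require regular solutions of the limit equation.

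3.~\emph{Brownian particles with general kernels.} For subcritical Lebesgue kernels, propagation of chaos was proved by Toma\v sevi\'c \cite{To} and Hao-R\"ockner-Zhang \cite{HRZ}. Cazacu-Richard-Toma\v sevi\'c \cite{CRT} obtain uniform-in-time Wasserstein bounds, slower than $N^{-1/2}$, for small kernels in $L^r$, $r>d\vee2$, with confinement. Square integrable kernels are treated in \cite{BDJ,DJ}. R\"ockner-Zhang-Zhao \cite{RZZ} study \eqref{mv} for divergence-free kernels in $L^{d,\infty}$.

4.~\emph{Stable noise.} For $\alpha<2$ the drift cannot be removed by a Girsanov transform. For the planar kernel \eqref{hardy}, Salem \cite{Sa} proves convergence of the particle system along subsequences, without a rate. Cavallazzi \cite{Ca} obtains rates for H\"older continuous coefficients. For \eqref{mv} with distributional kernels, see \cite{CJM}. To our knowledge, for $\alpha<2$ the rate $1/N$ in total variation is new even for bounded measurable $K$.

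\subsection{Proofs}
In \cite{KY} the whole drift is treated as a perturbation of the free generator on $\R^{dN}$, and this costs a factor $N$. We perturb instead around the interacting system in which one particle has been made free. The argument has three parts.

\begin{enumerate}
\item[--] \emph{Occupation bounds} (Section \ref{occ_sect}). We bound $V^q$ by $\delta^qw$, where $w$ is an $A_1$ weight. For \emph{any} process $dY=a\,dt+dZ$, we then bound $\E\int w(Y)\,dt$ in terms of $\E\int|a|^q\,dt$. Applied to all differences $X^i-X^j$, this gives a closed system of inequalities whose matrix is a small multiple of a stochastic one.

\item[--] \emph{Gradient bounds} (Section \ref{grad_sect}). Let $u$ solve the backward equation of \eqref{syst}. If the interactions of particle $i$ are switched off, the propagator factorizes, and $\nabla_i$ falls on a free heat kernel in $\R^d$. The other particles enter only through the occupation bounds. This controls $\sum_i|\nabla_iu|$ uniformly in $N$. Switching off two particles controls $\sum_{i\neq j}|\nabla_i(u-u^j)|$, where $u^j$ is the solution without particle $j$. The second sum has about $N^2$ terms and is still of order one, which is the source of the rate $1/N$.

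\item[--] \emph{It\^o's formula} for $u$. Along a solution of \eqref{syst} it gives uniqueness. Along $N$ independent solutions of \eqref{mv} it gives propagation of chaos, and the uniqueness for \eqref{mv} follows from that.
\end{enumerate}

Several ingredients have precedents. The majorant $w$ is that of Coifman-Rochberg \cite{CR}, and it also appears in the Adams-Krylov estimates used in \cite{KY}. Lemma \ref{lem_ito}(i) is a Hedberg-type inequality \cite{He}, close to the conditions in \cite{HMV}. Closing an estimate on $|X^i-X^j|^{-q}$ by It\^o's formula is a device of \cite{FJ}. Removing a particle is the idea of the cavity method \cite{MPV}, and sums of oscillations are the classical Dobrushin-Liggett seminorms \cite{Li}. Second differences in the particle variables are used by Duerinckx \cite{Du} for smooth kernels. Testing the backward $N$-particle equation against a product law is the duality of Bresch-Duerinckx-Jabin \cite{BDJ}. The new steps are Propositions \ref{prop_occ} and \ref{prop_grad}.

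\subsection{Notations}
\begin{enumerate}[label=(\alph*)]
\item Put $\beta:=1-\frac1\alpha$, $q':=\frac q{q-1}$ and $\omega(t):=(1-t)^{-1/\alpha}$ for $0\le t<1$. Constants $C$ depend only on $d,\alpha,p,q$. Any further dependence is shown by a subscript.

\item Put $A:=(-\Delta)^{\alpha/2}$. The kernel $\Gamma_\tau$ of $e^{-\tau A}$ satisfies
\begin{equation}\label{heat}
\Gamma_\tau(x)\le C\tau^{-d/\alpha}(1+\tau^{-1/\alpha}|x|)^{-d-\alpha},\qquad
|\nabla\Gamma_\tau|\le C\tau^{-1/\alpha}\Gamma_{2\tau}.
\end{equation}
This is elementary for $\alpha=2$; for $\alpha<2$ see \cite{BJ}. We write $A_i$, $\nabla_i$ for the operators acting on $x^i$, where $x=(x^1,\dots,x^N)\in\R^{dN}$.

\item $C_b^\infty$ consists of the smooth functions that are bounded together with all derivatives, and $C_\infty$ of the continuous functions vanishing at infinity. $D$ is the Skorokhod space of c\`adl\`ag paths. We set $\|\nu\|_{\rm TV}:=\sup_{|f|\le1}|\int f\,d\nu|$.

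\item For a bounded $f$ on $\R^{dN}$ and $y\in\R^d$, put $D_i^yf(x):=f(x)-f(x^1,\dots,x^{i-1},y,x^{i+1},\dots,x^N)$ and
\begin{gather*}
\osc_if:=\sup_y\|D_i^yf\|_\infty,\qquad \osc_{ij}f:=\sup_{y,z}\|D_i^yD_j^zf\|_\infty,\\
[f]:=\sum_i\osc_if+\sum_{i\ne j}\osc_{ij}f .
\end{gather*}
Here $\|\cdot\|_\infty$ is the supremum over all points. The seminorm $[f]$ is invariant under dilations. It does not increase under mollification or under passage to pointwise limits. If $f$ depends on $k$ particles only, then $[f]\le4k^2\|f\|_\infty$.

\item An \emph{It\^o process} in $\R^{dn}$ with drift $a$ and speeds $c_1,\dots,c_n\ge1$ is an adapted process
$$
X_s=X_t+\int_t^sa_r\,dr+Z_s-Z_t,\qquad s\ge t .
$$
Here $a$ is progressively measurable and a.s.\ locally integrable, $Z^1,\dots,Z^n$ are independent adapted L\'evy processes with generators $-c_iA$, and the increments of $Z$ after any time $s$ are independent of $\mathcal F_s$. The speeds equal $1$ unless stated otherwise. Note that $X^i-X^j$ is an It\^o process in $\R^d$ with speed $c_i+c_j$.

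\item Extend $K$ by zero to $t<0$. We denote by $K_\eps$ its convolution with a product of standard even mollifiers of radius $\eps$ in $t$, $x$ and $y$, and by $b_\eps$ the corresponding drift in \eqref{syst}. Under \eqref{cond}, $K_\eps\in C_b^\infty$ and $K_\eps\to K$ a.e.\ in $\R^{1+2d}$.
\end{enumerate}

\section{Main results}

We work under the following condition.

\begin{enumerate}
\item[($\mathbf H$)] $K:[0,\infty[\times\R^d\times\R^d\to\R^d$ is Borel measurable, $|K(t,x,y)|\le V(x-y)$ for all $t,x,y$, and $\|V\|_{p,R}\le\delta$ for some $p>1$, $\delta>0$ and $0<R\le\infty$.
\end{enumerate}

We fix an exponent $q$ with
$$
1<q<p\wedge\frac\alpha{\alpha-1},\qquad\text{so that}\quad q\beta<1 .
$$

\begin{definition*}
A \emph{weak solution} of \eqref{syst} is an It\^o process on $[0,\infty[$ with drift $b(s,X_s)$. It is an \emph{$L^q$ solution} if $\int_0^T|b(s,X_s)|^qds<\infty$ a.s.\ for all $T$.

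A \emph{weak solution} of \eqref{mv} is an It\^o process with drift $\bar b(s,Y_s)$ such that the integral defining $\bar b(s,Y_s)$ converges absolutely $ds\times\PP$-a.e., and $\E\int_0^T|\bar b(s,Y_s)|ds<\infty$ for all $T$. It is an \emph{$L^q$ solution} if $\E\int_0^T|\bar b(s,Y_s)|^qds<\infty$ for all $T$.
\end{definition*}

\begin{theorem}[Finite particle system]\label{thm1}
Let $d\ge1$ and $1<\alpha\le2$. There is $\delta_0=\delta_0(d,\alpha,p,q)>0$ such that, if {\rm($\mathbf H$)} holds with $\delta\le\delta_0$, then for every $N\ge2$ we have the following.
\begin{enumerate}[label={\rm(\roman*)}]
\item {\rm(Existence and uniqueness)} For every initial law on $\R^{dN}$, system \eqref{syst} has an $L^q$ solution, and this solution is unique in law.
\item {\rm(Occupation bound)} For $i\ne j$ and $0<t-s\le R^\alpha$,
\begin{equation}\label{krylov}
\E\int_s^tV^q(X^i_r-X^j_r)\,dr\le C\delta^q(t-s)^{1-q\beta}.
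\end{equation}
\item {\rm(Feller propagator)} The solutions are Markov, and their transition operators $P^{s,t}$ form a strongly continuous Feller propagator on $C_\infty(\R^{dN})$. For $s<t$ the transition probabilities have densities. For bounded Borel $f$, the function $P^{s,t}f$ is H\"older continuous with exponent $1-(q-1)(\alpha-1)$, and
\begin{equation}\label{osc_bd}
[P^{s,t}f]\le Ce^{C(t-s)/R^\alpha}[f].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Mean-field limit]\label{thm2}
Under the assumptions of Theorem \ref{thm1} we have the following.
\begin{enumerate}[label={\rm(\roman*)}]
\item {\rm(McKean-Vlasov SDE)} For every initial law $\mu_0$, equation \eqref{mv} has an $L^q$ solution $Y$, and this solution is unique in law.
\item {\rm(Rate)} Let $X$ be the $L^q$ solution of \eqref{syst} with initial law $\nu^1\otimes\dots\otimes\nu^N$, and let $Y$ have the initial law $\mu_0:=\frac1N\sum_i\nu^i$. Put
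$$
\mu^i_t(B):=\E\Big[\frac{d\nu^i}{d\mu_0}(Y_0)\mathbf 1_B(Y_t)\Big].
$$
Then, for all $t\ge0$ and all bounded Borel $f$ on $\R^{dN}$,
\begin{equation}\label{poc}
\Big|\E f(X_t)-\int f\,d(\mu^1_t\otimes\dots\otimes\mu_t^N)\Big|\le C\delta\, e^{Ct/R^\alpha}\,\frac{[f]}N .
\end{equation}
In particular, if $\nu^i=\mu_0$ for all $i$, then for $1\le k\le N$
\begin{equation}\label{tv}
\big\|\Law(X^1_t,\dots,X^k_t)-\mu_t^{\otimes k}\big\|_{\rm TV}\le C\delta\, e^{Ct/R^\alpha}\,\frac{k^2}N .
\end{equation}
\item {\rm(Path space)} If $\nu^i=\mu_0$ for all $i$ and $k$ is fixed, then $\Law(X^1,\dots,X^k)\to(\Law Y)^{\otimes k}$ weakly on $D([0,\infty[,\R^{dk})$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

The measure $\mu^i_t$ is the law of the nonlinear particle started from $\nu^i$, and $\frac1N\sum_i\mu^i_t=\mu_t$. Taking Dirac masses for the $\nu^i$, we see that \eqref{poc} applies to every deterministic initial configuration, collisions included.

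\begin{remark}[What is not claimed]
The constant $\delta_0$ is not the blow-up threshold. The power of $N$ in \eqref{tv} is optimal by Example \ref{ex_opt}, but we do not know whether $k^2$ can be replaced by $k$. Finally, \cite[Theorem 3(i)]{KY} also allows weakly form-bounded kernels that lie in no Morrey class with $p>1$. Our method does not cover these.
\end{remark}

\section{Application to Hardy-type kernels}

For the kernels that motivate the theory, the restriction to $L^q$ solutions can be dropped.

\begin{theorem}\label{thm3}
Let $1<\alpha\le2$ and $d>\alpha-1$. There are $\kappa_0>0$ and $C$, depending only on $d$ and $\alpha$, with the following property. Let $K$ be a Borel kernel such that
$$
|K(t,x,y)|\le\kappa|x-y|^{1-\alpha}\quad(x\ne y),\qquad0<\kappa\le\kappa_0 .
$$
Then \eqref{syst}, for every $N$, and \eqref{mv} have weak solutions for every initial law, and these are unique in law among all weak solutions. The conclusions of Theorems \ref{thm1} and \ref{thm2} hold with $R=\infty$. In particular, for i.i.d.\ initial positions with any law,
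$$
\sup_{t\ge0}\big\|\Law(X^1_t,\dots,X^k_t)-\mu_t^{\otimes k}\big\|_{\rm TV}\le C\kappa\,\frac{k^2}N .
$$
\end{theorem}

For small $\kappa$, this covers the classical and fractional Keller-Segel kernels \eqref{hardy} and the Biot-Savart kernel ($\alpha=d=2$). It also covers their products with an arbitrary measurable matrix function of $(t,x,y)$ of norm at most one.

\section{Occupation bounds from Morrey}\label{occ_sect}

We begin with scaling. For $s\ge0$ and $\lambda>0$, the change $X_r\mapsto\lambda^{-1}X_{s+\lambda^\alpha r}$ turns solutions of \eqref{syst} or \eqref{mv} into solutions with the kernel $\lambda^{\alpha-1}K(s+\lambda^\alpha r,\lambda x,\lambda y)$. This kernel satisfies ($\mathbf H$) with the same $\delta$ and with $R/\lambda$ in place of $R$. Hence
\begin{equation}\label{scaling}
\text{any time interval of length at most $R^\alpha$ can be mapped onto $[0,1]$, with new $R\ge1$.}
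\end{equation}
In Sections \ref{occ_sect} and \ref{grad_sect} we assume ($\mathbf H$) with $R\ge1$. The constant $\delta_0$ will be decreased finitely many times.

\begin{lemma}\label{lem_w}
There is an even lower semicontinuous function $w:\R^d\to[1,\infty]$ such that
\begin{equation}\label{dom}
V^q\le\delta^qw\ \text{ a.e.},\qquad|K_\eps(t,x,y)|^q\le\delta^qw(x-y)\ \text{ for all }t,x,y,\eps,
\end{equation}
and, for all $x\in\R^d$ and $r,\tau>0$,
\begin{align}
\fint_{B_r(x)}w&\le C\min\{w(x),(r\wedge1)^{-q(\alpha-1)}\},\label{w_ball}\\
e^{-\tau A}w(x)&\le C\min\{w(x),(\tau\wedge1)^{-q\beta}\}.\label{w_heat}
\end{align}
\end{lemma}

\begin{proof}
Put $g(x):=1+\delta^{-p}(V^p(x)+V^p(-x))$. By ($\mathbf H$), and by covering large balls with unit balls, $\fint_{B_r(x)}g\le C(r\wedge1)^{-p(\alpha-1)}$. Let $M$ be the centered maximal operator and $w_0:=(Mg)^{q/p}$. This function is even and lower semicontinuous, $w_0\ge1$, and $V^q\le\delta^qw_0$ a.e.

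Fix $B=B_r(x)$ and write $g=g_1+g_2$ with $g_1=g\mathbf 1_{B_{3r}(x)}$. Since $q/p<1$, Kolmogorov's inequality gives $\fint_B(Mg_1)^{q/p}\le C(\fint_{B_{3r}(x)}g)^{q/p}$. If $y\in B$ and $B_\rho(y)\not\subset B_{3r}(x)$, then $\rho>2r$ and $B_\rho(y)\subset B_{2\rho}(x)$. So $Mg_2(y)\le2^d\sup_{\rho\ge r}\fint_{B_\rho(x)}g$. Therefore
$$
\fint_Bw_0\le C\Big(\sup_{\rho\ge r}\fint_{B_\rho(x)}g\Big)^{q/p},
$$
which gives \eqref{w_ball} for $w_0$. By \eqref{heat},
$$
e^{-\tau A}w_0(x)\le C\sum_{n\ge0}2^{-n\alpha}\fint_{B_{2^n\tau^{1/\alpha}}(x)}w_0,
$$
and \eqref{w_heat} follows. Finally, by Jensen's inequality,
$$
|K_\eps(t,x,y)|^q\le C\fint_{B_{2\eps}(x-y)}V^q\le C\delta^qw_0(x-y).
$$
We take for $w$ a large constant multiple of $w_0$.
\end{proof}

Let $0\le t<1$. A \emph{time weight} is a positive continuous function $\theta$ on $]t,1[$, extended by zero to $[1,\infty[$, such that for all $t<s<1$
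\begin{equation}\label{tw}
\int_s^{s+h}\theta(r)\,dr\le\beta^{-1}h\,\theta(s),\qquad h>0 .
\end{equation}
The function $\omega$ satisfies \eqref{tw} at every $s\in[0,1[$, because $1-(1-z)^\beta\le z$ for $0\le z\le1$. Property \eqref{tw} is preserved under multiplication by a positive nonincreasing function and under the truncation $\theta\mapsto\theta\wedge n$. In particular, $(s-t)^{-1/\alpha}\omega(s)$ is a time weight.

\begin{lemma}\label{lem_ito}
Let $\theta$ be a time weight and $c\ge1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item At every $s\in[0,1[$ where \eqref{tw} holds,
$$
\int_s^1(r-s)^{-1/\alpha}\theta(r)\,e^{-c(r-s)A}w(x)\,dr\le C\theta(s)\,w(x)^{1/q'} .
$$
\item For every It\^o process $Y$ in $\R^d$ on $[t,1]$, with drift $a$ and speed $c$,
$$
\E\int_t^1\theta(s)w(Y_s)\,ds\le C\,\E\int_t^1\theta(s)\,e^{-c(s-t)A}w(Y_t)\,ds+C\,\E\int_t^1\theta(s)|a_s|^q\,ds .
$$
\end{enumerate}
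\end{lemma}

\begin{proof}
(i) We may assume $w(x)<\infty$. By \eqref{w_heat}, the integral is at most $C\int_0^\infty\psi(\tau)\theta(s+\tau)d\tau$, where $\psi(\tau):=\tau^{-1/\alpha}\min\{w(x),\tau^{-q\beta}\}$. The function $\psi$ is decreasing, so it is a superposition of indicators of intervals $]0,h[$. Hence \eqref{tw} bounds the last integral by $\beta^{-1}\theta(s)\int_0^\infty\psi$. Splitting at $\tau_0=w(x)^{-1/(q\beta)}$, we get
$$
\int_0^\infty\psi\le C\big(w(x)\tau_0^{\beta}+\tau_0^{\beta-q\beta}\big)\le Cw(x)^{1/q'}.
$$
This is where $q>1$ is used.

(ii) By monotone convergence we may assume that $\theta$ is bounded. We may also assume $\E\int\theta|a|^q<\infty$. Put $v:=e^{-\eta A}w\in C_b^\infty$, $\eta>0$. Applying $e^{-\eta A}$ to \eqref{w_heat}, we see that $v$ satisfies \eqref{w_heat}, and hence (i), with the same constants. The function
$$
\varphi(s,\cdot):=\int_s^1\theta(r)e^{-c(r-s)A}v\,dr
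$$
solves $\partial_s\varphi-cA\varphi=-\theta v$, $\varphi(1)=0$. By \eqref{heat} and (i) with $2c$ in place of $c$, we have $|\nabla\varphi|\le C\theta v^{1/q'}$. It\^o's formula and Young's inequality give
\begin{align*}
\E\int_t^1\theta v(Y_s)\,ds&=\E\varphi(t,Y_t)+\E\int_t^1a_s\cdot\nabla\varphi(s,Y_s)\,ds\\
&\le\E\varphi(t,Y_t)+\frac12\E\int_t^1\theta v(Y_s)\,ds+C\,\E\int_t^1\theta|a_s|^q\,ds .
\end{align*}
The middle term is finite and can be absorbed. In $\varphi(t,Y_t)$ we use $v\le Cw$. By lower semicontinuity, $\liminf_{\eta\downarrow0}v\ge w$ everywhere, so Fatou's lemma ends the proof.
\end{proof}

We denote by $e=\{i,j\}$ the unordered pairs of distinct indices, and put $w_e(x)=w_{ij}(x):=w(x^i-x^j)$. An It\^o process $X$ in $\R^{dN}$ on $[t,1]$, with any speeds $c_i\ge1$, will be called \emph{dominated} if its drift satisfies $\int_t^1|a_s|^qds<\infty$ a.s.\ and
\begin{equation}\label{dominated}
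|a^i_s|^q\le\frac{\delta^q}N\sum_{l\ne i}w_{il}(X_s)\qquad ds\times\PP\text{-a.e.},\quad1\le i\le N .
\end{equation}

\begin{proposition}\label{prop_occ}
Let $\delta\le\delta_0$. There is a stochastic matrix $(\pi_{ee'})$, depending only on $N$, such that for every dominated process $X$ on $[t,1]$ and every pair $e$ the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $t=0$, then, whatever the law of $X_0$, $\ \E\int_0^1\omega(s)w_e(X_s)\,ds\le C$.
\item If $X_t=x$, then
$$
\E\int_t^1(s-t)^{-1/\alpha}\omega(s)w_e(X_s)\,ds\le C\omega(t)\sum_{e'}\pi_{ee'}\,w_{e'}(x)^{1/q'} .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta=\omega$ in case (i) and $\theta(s)=(s-t)^{-1/\alpha}\omega(s)$ in case (ii). Put $\theta_n:=\theta\wedge n$, $\sigma_n:=\inf\{s:\int_t^s|a_r|^qdr\ge n\}\wedge1$, and
$$
m_{ij}:=\E\int_t^{\sigma_n}\theta_nw_{ij}(X_s)\,ds,\qquad
\phi_{ij}:=\E\int_t^1\theta_n\,e^{-(c_i+c_j)(s-t)A}w(X^i_t-X^j_t)\,ds .
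$$
The numbers $\phi_{ij}$ are finite by \eqref{w_heat}, since $q\beta<1$. Switch off the drift after $\sigma_n$, and apply Lemma \ref{lem_ito}(ii) to the difference of the $i$-th and $j$-th components. We obtain
$$
m_{ij}\le C\phi_{ij}+C\,\E\int_t^{\sigma_n}\theta_n\big(|a^i_s|^q+|a^j_s|^q\big)ds<\infty .
$$
Define a stochastic matrix $\Pi$ on the set of pairs by
$$
(\Pi m)_{ij}:=\frac1{2(N-1)}\Big(\sum_{l\ne i}m_{il}+\sum_{l\ne j}m_{jl}\Big).
$$
By \eqref{dominated}, $m\le C\phi+2C\delta^q\,\Pi m\le C\phi+\frac12\Pi m$ if $\delta_0$ is small. Iterating, we get
$$
m\le2C\pi\phi,\qquad\pi:=\sum_{k\ge0}2^{-k-1}\Pi^k .
$$
In case (i), $\phi_e\le C\int_0^1\omega(s)s^{-q\beta}ds\le C$. In case (ii), $\phi_e\le C\omega(t)w_e(x)^{1/q'}$ by Lemma \ref{lem_ito}(i) for the weight $\omega$. It remains to let $n\to\infty$.
\end{proof}

We also need two standard qualitative facts; cf.\ \cite[Lemma 2.2]{Ye} and \cite{FP}.

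\begin{lemma}\label{lem_ac}
Let $X$ be an It\^o process in $\R^{dn}$ on $[0,1]$ with drift $a$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\frac{dn+\alpha}{\alpha-1}<r<\infty$, then for all Borel $g$
$$
\E\int_0^1|g(s,X_s)|\,ds\le C_{n,r}\Big(1+\E\int_0^1|a_s|\,ds\Big)\|g\|_{L^r(\R^{1+dn})},
$$
provided that $\E\int_0^1|a_s|ds<\infty$. In all cases, $(s,X_s)$ a.s.\ spends zero time in any given Lebesgue null set.
\item If $\E\int_0^1\omega(s)|a_s|\,ds<\infty$, then $X_1$ has a density.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_\tau:=e^{-\tau(A_1+\dots+A_n)}$.

(i) For $g\in C_c^\infty$, put $\varphi(s):=\int_s^1U_{t-s}g(t)\,dt$. By \eqref{heat}, $\|\nabla^kU_\tau\|_{L^r\to L^\infty}\le C_{n,r}\tau^{-\frac k\alpha-\frac{dn}{\alpha r}}$ for $k=0,1$. By the choice of $r$, these powers of $\tau$ belong to $L^{r'}([0,1])$. Hence $\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\le C_{n,r}\|g\|_{L^r}$. It\^o's formula now bounds $|\E\int_0^1g(s,X_s)ds|$ as required. So the occupation measure has a density in $L^{r'}$ with the corresponding norm, and the estimate holds for Borel $g$. The last assertion follows by switching off the drift once $\int_0^s|a_t|dt$ reaches a large value.

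(ii) For $f\in C_b^\infty$, It\^o's formula for $U_{1-s}f$ gives
$$
|\E f(X_1)-\E U_hf(X_{1-h})|\le C_n\|f\|_\infty\,\E\int_{1-h}^1\omega(s)|a_s|\,ds .
$$
So $\Law X_1$ is a limit in total variation of absolutely continuous measures.
\end{proof}

\section{Gradient bounds from removing particles}\label{grad_sect}

Fix $\eps>0$ and $f\in C_b^\infty(\R^{dN})$. For a pair $e=\{i,j\}$ and a set $S\subset\{1,\dots,N\}$, put
$$
M_e=M_{ij}:=\frac1N\big(K_\eps(t,x^i,x^j)\cdot\nabla_i+K_\eps(t,x^j,x^i)\cdot\nabla_j\big),\qquad
L^S:=-\sum_{i=1}^NA_i+\sum_{e\cap S=\varnothing}M_e .
$$
Thus $L^S$ generates the regularized system in which the particles of $S$ move freely and do not act on the others. By \eqref{dom} and Jensen's inequality this system is dominated. It stays dominated if the speed of a free particle is doubled.

Let $f^S$ be obtained from $f$ by setting $x^i=0$ for all $i\in S$, and let $u^S$ solve
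$$
\partial_tu^S+L^Su^S=0\ \text{ on }[0,1]\times\R^{dN},\qquad u^S(1)=f^S .
$$
The noise is additive and $K_\eps\in C_b^\infty$, so the flow of the SDE has bounded spatial derivatives of every positive order. Hence $u^S$ is a classical solution with bounded derivatives. It does not depend on $x^i$ for $i\in S$. We write $u$, $u^i$, $u^{ij}$ for $S=\varnothing,\{i\},\{i,j\}$, and likewise for $L^S$ and $f^S$.

For critical kernels we cannot expect $\nabla u$ to stay bounded as $\eps\downarrow0$. We measure it in the norm
$$
\|F\|_*:=\inf\Big\{\sum_ec_e\ :\ c_e\ge0,\ \ |F(t,x)|\le\omega(t)\sum_ec_e\,w_e(x)^{1/q'}\ \text{ on }[0,1[\times\R^{dN}\Big\},
$$
with the convention $0\cdot\infty=0$. It is finite for bounded $F$, since $\omega,w\ge1$.

\begin{proposition}\label{prop_grad}
If $\delta\le\delta_0$, then, with $C$ independent of $N$ and $\eps$,
$$
\sum_i\|\nabla_iu\|_*+\sum_{i\ne j}\|\nabla_i(u-u^j)\|_*+[u(0)]\le C[f].
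$$
\end{proposition}

The proof rests on an estimate for the derivative in the variable of a free particle.

\begin{lemma}\label{lem_free}
Let $\delta\le\delta_0$ and $i\in S$. Let $z$ be a bounded classical solution, with bounded derivatives, of $\partial_tz+L^Sz=-G$ on $[0,1]\times\R^{dN}$. Suppose that $|G|\le\sum_kw_{e_k}^{1/q}|F_k|$ for finitely many pairs $e_k$ and bounded functions $F_k$. Then
$$
\|z(0)\|_\infty+\|\nabla_iz\|_*\le C\|z(1)\|_\infty+C\sum_k\|F_k\|_* .
$$
\end{lemma}

\begin{proof}
Suppose that $|F_k|\le\omega\sum_ec_{ke}w_e^{1/q'}$. Since $w_{e_k}^{1/q}w_e^{1/q'}\le w_{e_k}+w_e$, there are numbers $\gamma_e\ge0$ such that
\begin{equation}\label{G_bd}
|G|\le\omega\sum_e\gamma_ew_e,\qquad\sum_e\gamma_e=2\sum_{k,e}c_{ke}.
\end{equation}
Let $Q^{t,s}$ be the transition operators of $L^S$. By It\^o's formula,
\begin{equation}\label{duhamel}
z(t)=Q^{t,1}z(1)+\int_t^1Q^{t,s}G(s)\,ds .
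\end{equation}
Proposition \ref{prop_occ}(i) gives $\|z(0)\|_\infty\le\|z(1)\|_\infty+C\sum_e\gamma_e$.

Since $i\in S$, the operator $Q^{t,s}$ is the tensor product of $e^{-(s-t)A_i}$ and of a Markov operator in the other variables, which does not depend on $x^i$. So \eqref{heat} yields, for every bounded $g$,
$$
|\nabla_iQ^{t,s}g(x)|\le C(s-t)^{-1/\alpha}\,\E|g(\tilde X_s)| .
$$
Here $\tilde X$ is the $L^S$-system started from $x$ at time $t$, with the speed of particle $i$ doubled. It is dominated. By \eqref{G_bd}, \eqref{duhamel} and Proposition \ref{prop_occ}(ii),
\begin{align*}
|\nabla_iz(t,x)|&\le C\omega(t)\|z(1)\|_\infty+C\sum_e\gamma_e\,\E\int_t^1(s-t)^{-1/\alpha}\omega(s)w_e(\tilde X_s)\,ds\\
&\le C\omega(t)\|z(1)\|_\infty+C\omega(t)\sum_{e'}\Big(\sum_e\gamma_e\pi_{ee'}\Big)w_{e'}(x)^{1/q'} .
\end{align*}
The coefficients do not depend on $(t,x)$, the matrix $\pi$ is stochastic, and $w\ge1$. Hence $\|\nabla_iz\|_*\le C\|z(1)\|_\infty+C\sum_e\gamma_e$. Take the infimum over the $c_{ke}$.
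\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_grad}]
Put $g_i:=\|\nabla_iu\|_*$ and $g_{ij}:=\|\nabla_i(u-u^j)\|_*$ for $i\ne j$. These numbers are finite. By \eqref{dom},
\begin{equation}\label{M_bd}
|M_{il}\varphi|\le\frac\delta N\,w_{il}^{1/q}\big(|\nabla_i\varphi|+|\nabla_l\varphi|\big).
\end{equation}

Step 1 (one particle removed). The function $z^i:=u-u^i$ satisfies
$$
\partial_tz^i+L^iz^i=-\sum_{l\ne i}M_{il}u,\qquad\|z^i(1)\|_\infty\le\osc_if,\qquad\nabla_iz^i=\nabla_iu .
$$
By Lemma \ref{lem_free} and \eqref{M_bd},
$$
\|z^i(0)\|_\infty+g_i\le C\osc_if+\frac{C\delta}N\sum_{l\ne i}(g_i+g_l).
$$
After summation in $i$, the last term is at most $2C\delta\sum_ig_i$. It can be absorbed if $\delta_0$ is small. Thus
\begin{equation}\label{first}
\sum_i\big(\|z^i(0)\|_\infty+g_i\big)\le C\sum_i\osc_if .
\end{equation}

Step 2 (two particles removed). Fix $i\ne j$. Put $J_i:=\sum_{l\ne i,j}M_{il}$ and $J_j:=\sum_{l\ne i,j}M_{jl}$. Then
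$$
L=L^{ij}+M_{ij}+J_i+J_j,\qquad L^i=L^{ij}+J_j,\qquad L^j=L^{ij}+J_i .
$$
Therefore $z^{ij}:=u-u^i-u^j+u^{ij}$ satisfies
$$
\partial_tz^{ij}+L^{ij}z^{ij}=-M_{ij}u-J_i(u-u^j)-J_j(u-u^i).
$$
Moreover, $\|z^{ij}(1)\|_\infty\le\osc_{ij}f$ and $\nabla_iz^{ij}=\nabla_i(u-u^j)$. By Lemma \ref{lem_free} and \eqref{M_bd},
$$
\|z^{ij}(0)\|_\infty+g_{ij}\le C\osc_{ij}f+\frac{C\delta}N\Big(g_i+g_j+\sum_{l\ne i,j}(g_{ij}+g_{lj}+g_{ji}+g_{li})\Big).
$$
After summation over all ordered pairs $(i,j)$, the last term is at most $2C\delta\sum_ig_i+4C\delta\sum_{i\ne j}g_{ij}$. We absorb the second sum and use \eqref{first} for the first one. This gives
\begin{equation}\label{second}
\sum_{i\ne j}\big(\|z^{ij}(0)\|_\infty+g_{ij}\big)\le C[f].
\end{equation}

Step 3. Since $u^S$ does not depend on the variables in $S$, we have $D_i^yu=D_i^yz^i$ and $D_i^yD_j^{y'}u=D_i^yD_j^{y'}z^{ij}$. Hence $\osc_iu(0)\le2\|z^i(0)\|_\infty$ and $\osc_{ij}u(0)\le4\|z^{ij}(0)\|_\infty$. Now \eqref{first} and \eqref{second} give $[u(0)]\le C[f]$.
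\end{proof}

\section{Proof of Theorem \ref{thm1}}

From now on we write $u_\eps$, $u^j_\eps$ for the functions of Section \ref{grad_sect}.

\subsection{Preliminaries}
Here $R\ge1$ and $\delta\le\delta_0$.

\begin{claim}\label{cl_dual}
Let $X$ be an It\^o process in $\R^{dN}$ on $[0,1]$ with $\Lambda:=\max_e\E\int_0^1\omega w_e(X_s)ds<\infty$. Then, for every measurable process $\xi$ and every bounded Borel $F$,
\begin{equation}\label{holder}
\E\int_0^1|\xi_s||F(s,X_s)|\,ds\le\Lambda^{1/q'}\|F\|_*\Big(\E\int_0^1\omega|\xi_s|^q\,ds\Big)^{1/q}.
\end{equation}
Moreover,
\begin{equation}\label{error}
\lim_{\eps\downarrow0}\E\int_0^1|(b-b_\eps)\cdot\nabla u_\eps|(s,X_s)\,ds=0 .
\end{equation}
\end{claim}

\begin{proof}
Estimate \eqref{holder} is H\"older's inequality for the measure $\omega\,ds\times\PP$, applied to each term in the definition of $\|F\|_*$. By Lemma \ref{lem_ac}(i) and \eqref{dom}, $|K-K_\eps|^q(s,X^i_s,X^j_s)$ tends to zero and is at most $2^q\delta^qw_{ij}(X_s)$, $ds\times\PP$-a.e. So $\E\int_0^1\omega|b-b_\eps|^q(s,X_s)ds\to0$ by dominated convergence. Now \eqref{error} follows from \eqref{holder} and Proposition \ref{prop_grad}.
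\end{proof}

\begin{claim}\label{cl_conv}
Let $\eps\downarrow0$ along a sequence. Let $W^\eps$ be processes on a common probability space that have the laws of It\^o processes in $\R^{2d}$, with drifts bounded in $L^1([0,T]\times\Omega)$. Suppose that $W^\eps_s\to W_s$ $ds\times\PP$-a.e., and that $K_\eps(s,W^\eps_s)$ is bounded in $L^q([0,T]\times\Omega)$. Then $K_\eps(s,W^\eps_s)\to K(s,W_s)$ in $L^1([0,T]\times\Omega)$, and the limit belongs to $L^q$.
\end{claim}

\begin{proof}
Since $q>1$, it suffices to prove convergence in measure. The occupation measures of $(s,W^\eps_s)$ on $[0,T]\times\R^{2d}$ converge weakly to that of $(s,W_s)$, so they are tight. By Lemma \ref{lem_ac}(i), their densities are bounded in $L^{r'}$ for some $r'>1$, and so is the density of the limit. Let $\eta>0$. By Egorov's theorem there is a compact set $E$ on which $K_\eps\to K$ uniformly, and whose complement has mass less than $\eta$ for all these measures. The restriction of $K$ to $E$ is continuous. Hence
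$$
|K_\eps(s,W^\eps_s)-K(s,W_s)|\,\mathbf 1_E(s,W^\eps_s)\mathbf 1_E(s,W_s)\to0\quad\text{a.e.}
$$
The product of the indicators equals $1$ outside a set of $ds\times\PP$-measure at most $2\eta$.
\end{proof}

\subsection{Existence}\label{exist_sect}
By scaling, assume $R\ge1$. Let $X^\eps$ solve \eqref{syst} with the kernel $K_\eps$ and the given initial law. It is dominated on every unit time interval. By Proposition \ref{prop_occ}(i) and \eqref{dom}, $K_\eps(s,X^{\eps,i}_s,X^{\eps,j}_s)$ is bounded in $L^q([0,T]\times\Omega)$ for every $T$ and $i\neq j$. By H\"older's inequality, the processes $B^\eps_t:=\int_0^tb_\eps(s,X^\eps_s)ds$ are then bounded in probability in $C^{1/q'}([0,T])$. So the triples $(X_0,B^\eps,Z)$ are tight in $\R^{dN}\times C([0,\infty[,\R^{dN})\times D$.

By Skorokhod's theorem, copies of these triples converge a.s., along a sequence, to a triple $(X_0,B,Z)$. The increments of $Z$ after a time $s$ are independent of $(X_0,B_r,Z_r)_{r\le s}$, because this property passes to weak limits ($Z$ has no fixed jump times). Put $X:=X_0+B+Z$. Then $X^\eps_s\to X_s$ at all continuity points of $Z$. Claim \ref{cl_conv}, applied to each pair of particles, shows that $B_t=\int_0^tb(s,X_s)ds$ and that $X$ is an $L^q$ solution. The same construction works for any initial time.

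\subsection{Occupation bound and uniqueness}
Let $X$ be any $L^q$ solution, and first let $R\ge1$. By Lemma \ref{lem_ac}(i) and \eqref{dom}, $V^q(X^i_s-X^j_s)\le\delta^qw_{ij}(X_s)$ holds $ds\times\PP$-a.e. By Jensen's inequality, $X$ is dominated on $[0,1]$. Proposition \ref{prop_occ}(i) gives
\begin{equation}\label{X_occ}
\max_e\E\int_0^1\omega w_e(X_s)\,ds\le C .
\end{equation}
Together with \eqref{scaling}, this proves (ii).

Let $f\in C_b^\infty$. By It\^o's formula,
$$
\E[f(X_1)\mid\mathcal F_0]-u_\eps(0,X_0)=\E\Big[\int_0^1(b-b_\eps)\cdot\nabla u_\eps(s,X_s)\,ds\ \Big|\ \mathcal F_0\Big].
$$
By \eqref{X_occ} and \eqref{error}, the right-hand side tends to zero in $L^1(\PP)$. Apply this to a solution started from $x$, which exists by Section \ref{exist_sect}. We see that the limit
\begin{equation}\label{P_def}
P^{0,1}f(x):=\lim_{\eps\downarrow0}u_\eps(0,x)
\end{equation}
exists for every $x$ and is given by a Markov kernel. Then $\E[f(X_1)\mid\mathcal F_0]=P^{0,1}f(X_0)$ for \emph{every} $L^q$ solution.

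By \eqref{scaling}, for any $R$ and $0<t-s\le R^\alpha$ there is a Markov kernel $P^{s,t}$, not depending on the solution, such that $\E[f(X_t)\mid\mathcal F_s]=P^{s,t}f(X_s)$. So every $L^q$ solution is Markov, and its finite-dimensional distributions are determined by its initial law. This completes the proof of (i).

\subsection{Feller propagator}
The evolution property of $P^{s,t}$ follows from the Markov property. In view of this and of \eqref{scaling}, it suffices to prove the existence of densities, the H\"older continuity and \eqref{osc_bd} for $P^{0,1}$ with $R\ge1$. The densities exist by \eqref{X_occ}, \eqref{dominated} and Lemma \ref{lem_ac}(ii).

Let $f\in C_b^\infty$. Proposition \ref{prop_grad} and \eqref{P_def} give $[P^{0,1}f]\le C[f]$. By Proposition \ref{prop_grad}, \eqref{w_ball} and Jensen's inequality, for every ball $B\subset\R^{dN}$ of radius $r\le1$,
$$
\fint_B|\nabla u_\eps(0,x)|\,dx\le C_N\|f\|_\infty\,r^{-(q-1)(\alpha-1)} .
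$$
By Morrey's lemma, $u_\eps(0)$ has norm at most $C_N\|f\|_\infty$ in the H\"older space of order $1-(q-1)(\alpha-1)$, and hence so does $P^{0,1}f$. If $f$ is bounded and Borel, its mollifications $f_n$ converge to $f$ a.e. Since the densities exist, $P^{0,1}f_n\to P^{0,1}f$ everywhere. So both estimates extend to such $f$.

Finally, \eqref{krylov} gives $\E|X_t-X_s|\le C_N(t-s)^{1/\alpha}$ for $t-s\le R^\alpha$, uniformly in the initial law. Hence $P^{s,t}$ preserves vanishing at infinity. Also, $\|P^{s,t}g-g\|_\infty\to0$ as $t-s\to0$, uniformly over $g$ in any bounded uniformly equicontinuous family. With the H\"older bound and the evolution property, this yields the strong continuity in $(s,t)$. \qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Comparison on a unit interval}
Let $R\ge1$, and let $Y$ be any $L^q$ solution of \eqref{mv} on a space $(\Omega,(\mathcal F_t),\PP)$. Let $h_1,\dots,h_N\ge0$ be $\mathcal F_0$-measurable, with $\E h_i=1$ and $\sum_ih_i=N$. Under $h_i\PP$, the process $Y$ is still an It\^o process with drift $\bar b(s,Y_s)$. Denote its marginal laws by $\mu^i_s$. Then $\frac1N\sum_i\mu^i_s=\mu_s$.

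On $\Omega^N$, with the measure $\bigotimes_ih_i\PP$ and the product filtration, let $Y^i$ be the copy of $Y$ on the $i$-th factor. Then $\bY:=(Y^1,\dots,Y^N)$ is an It\^o process with independent components.

\begin{claim}\label{cl_mv}
If $\delta\le\delta_0$, then for all $i,j$, possibly equal,
$$
\int_0^1\omega(s)\iint w(x-y)\,\mu^i_s(dx)\mu^j_s(dy)\,ds\le C .
$$
The same holds for solutions of \eqref{mv} with the kernel $K_\eps$.
\end{claim}

\begin{proof}
Let $m$ be the maximum over $i,j$ of these integrals, with $\omega$ replaced by $\omega_n:=\omega\wedge n$. Apply Lemma \ref{lem_ito}(ii) to the difference of two independent copies of $Y$ under $h_i\PP\otimes h_j\PP$. Using \eqref{w_heat}, we get
$$
m\le C+C\max_i\E\Big[h_i\int_0^1\omega_n|\bar b(s,Y_s)|^q\,ds\Big].
$$
This is finite, since $h_i\le N$. By Lemma \ref{lem_ac}(i), the bound $|K(s,x,y)|^q\le\delta^qw(x-y)$ holds a.e.\ with respect to $\mu^i_s(dx)\mu^l_s(dy)ds$. By Jensen's inequality and $\mu_s=\frac1N\sum_l\mu^l_s$, the last expectation is at most $\delta^qm$. So $m\le C$ if $\delta_0$ is small. Let $n\to\infty$. The proof for $K_\eps$ is identical, by \eqref{dom}.
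\end{proof}

\begin{claim}\label{cl_comp}
Let $0\le k\le N$, and let $H$ be a bounded random variable on $\Omega^N$ that is measurable at time $0$ and depends only on the first $k$ factors. Then, for all bounded Borel $f$,
$$
\big|\E\big[H\big(f(\bY_1)-P^{0,1}f(\bY_0)\big)\big]\big|\le C\delta(k+1)\|H\|_\infty\frac{[f]}N .
$$
\end{claim}

\begin{proof}
By Claim \ref{cl_mv} and Lemma \ref{lem_ac}(ii), $\bY_1$ has a density. So do the transition probabilities of $P^{0,1}$. After mollification, we may therefore assume $f\in C_b^\infty$. For $1\le i,j\le N$ put
$$
\xi^{ij}_s:=\int K(s,Y^i_s,y)\,\mu^j_s(dy)-\mathbf 1_{j\ne i}K(s,Y^i_s,Y^j_s).
$$
Then $\bar b(s,Y^i_s)-b^i(s,\bY_s)=\frac1N\sum_{j=1}^N\xi^{ij}_s$. By Claim \ref{cl_mv},
\begin{equation}\label{xi}
\E\int_0^1\omega|\xi^{ij}_s|^q\,ds\le C\delta^q,
\end{equation}
and Claim \ref{cl_dual} applies to $\bY$ with $\Lambda\le C$. It\^o's formula for $u_\eps(s,\bY_s)$ and \eqref{error} give
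\begin{equation}\label{ito_Y}
\E\big[H\big(f(\bY_1)-u_\eps(0,\bY_0)\big)\big]=\frac1N\sum_{i,j}I_{ij}+o(1)\qquad(\eps\downarrow0),
\end{equation}
where
$$
I_{ij}:=\E\Big[H\int_0^1\xi^{ij}_s\cdot\nabla_iu_\eps(s,\bY_s)\,ds\Big].
$$

If $j\le k$ or $j=i$, we use \eqref{holder} and \eqref{xi} directly:
$$
|I_{ij}|\le C\delta\|H\|_\infty\|\nabla_iu_\eps\|_* .
$$
For each $i$ there are at most $k+1$ such indices $j$.

For the remaining $j$, neither $H$ nor $\nabla_iu^j_\eps(s,\bY_s)$ depends on the $j$-th factor of $\Omega^N$, while $\xi^{ij}_s$ has mean zero over that factor. So we may replace $u_\eps$ by $u_\eps-u_\eps^j$ in $I_{ij}$, and
$$
|I_{ij}|\le C\delta\|H\|_\infty\|\nabla_i(u_\eps-u^j_\eps)\|_* .
$$
By Proposition \ref{prop_grad}, $\sum_{i,j}|I_{ij}|\le C\delta(k+1)\|H\|_\infty[f]$. Let $\eps\downarrow0$ in \eqref{ito_Y} and use \eqref{P_def}.
\end{proof}

By \eqref{scaling}, Claim \ref{cl_comp} holds for any $R$ on every interval $[s,t]$ of length at most $R^\alpha$, with $H$ measurable at time $s$.

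\subsection{Existence}
By scaling, assume $R\ge1$. Since $K_\eps$ is bounded and Lipschitz, \eqref{mv} with the kernel $K_\eps$ and initial law $\mu_0$ has a solution $Y^\eps$; the fixed point argument of \cite[Ch.\,I]{Sz} does not depend on the nature of the additive noise. Let $\tilde Y^\eps$ be an independent copy. By Claim \ref{cl_mv} with $h_i=1$, $K_\eps(s,Y^\eps_s,\tilde Y^\eps_s)$ is bounded in $L^q([0,T]\times\Omega^2)$ for every $T$. Hence so is the drift $\bar b_\eps(s,Y^\eps_s)$ of $Y^\eps$.

As in Section \ref{exist_sect}, copies of $Y^\eps$ converge along a sequence to a process $Y=Y_0+B+Z$. Now take an independent copy $(\tilde Y^\eps,\tilde Y)$ of this whole sequence and of its limit, and let $\bar b$ be defined by the marginals of $Y$. By Claim \ref{cl_conv}, $K(s,Y_s,\tilde Y_s)\in L^q$ and
$$
\E\int_0^T|\bar b_\eps(s,Y^\eps_s)-\bar b(s,Y_s)|\,ds\le\E\int_0^T|K_\eps(s,Y^\eps_s,\tilde Y^\eps_s)-K(s,Y_s,\tilde Y_s)|\,ds\to0 .
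$$
So $Y$ is an $L^q$ solution of \eqref{mv}.

\subsection{Rate}
Let $Y$ be any $L^q$ solution with initial law $\mu_0=\frac1N\sum_i\nu^i$, and take $h_i=\frac{d\nu^i}{d\mu_0}(Y_0)$. Then $\bY_0$ and $X_0$ have the same law. Divide $[0,t]$ by points $0=t_0<\dots<t_n=t$ into $n\le1+t/R^\alpha$ intervals of length at most $R^\alpha$. Put $f_m:=P^{t_m,t}f$. By \eqref{osc_bd} and Claim \ref{cl_comp} with $H=1$ and $k=0$,
$$
|\E f(\bY_t)-\E f(X_t)|\le\sum_{m=1}^n\big|\E f_m(\bY_{t_m})-\E P^{t_{m-1},t_m}f_m(\bY_{t_{m-1}})\big|\le nC\delta e^{Ct/R^\alpha}\frac{[f]}N .
$$
This is \eqref{poc}. Estimate \eqref{tv} follows from $[f]\le4k^2\|f\|_\infty$.

\subsection{Uniqueness and convergence on the path space}
Let $Y$ be any $L^q$ solution with initial law $\mu_0$, let $h_i=1$, and let $X_0$ have the law $\mu_0^{\otimes N}$. Fix $k$, times $0=t_0<\dots<t_n$ with steps at most $R^\alpha$, and Borel functions $g_0,\dots,g_n$ of $(x^1,\dots,x^k)$ with $|g_m|\le1$. Define
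$$
F_n:=g_n,\qquad F_m:=g_mP^{t_m,t_{m+1}}F_{m+1},\qquad H_m:=\prod_{l=0}^mg_l(\bY_{t_l}),\qquad H_{-1}:=1 .
$$
Multiplication by $g_m$ commutes with $D_i^y$ for $i>k$. This gives $[g_mF]\le(1+4k)[F]+4k^2\|F\|_\infty$. So, by \eqref{osc_bd}, $[F_m]\le C_{k,n}$ uniformly in $N$. Claim \ref{cl_comp} on $[t_m,t_{m+1}]$ with $H=H_m$ yields
$$
\big|\E[H_mF_{m+1}(\bY_{t_{m+1}})]-\E[H_{m-1}F_m(\bY_{t_m})]\big|\le\frac{C_{k,n}}N .
$$
By the Markov property of $X$, $\E F_0(\bY_0)=\E F_0(X_0)=\E\prod_mg_m(X_{t_m})$. Summing over $m$, we obtain
\begin{equation}\label{fdd}
\Big|\E\prod_{m=0}^ng_m(Y^1_{t_m},\dots,Y^k_{t_m})-\E\prod_{m=0}^ng_m(X^1_{t_m},\dots,X^k_{t_m})\Big|\le\frac{C_{k,n}}N .
\end{equation}

Take $k=1$ and let $N\to\infty$. We see that the finite-dimensional distributions of $Y$ are the limits of those of $X^1$, which do not depend on the choice of $Y$. This proves the uniqueness in (i). For general $k$, the laws of $(X^1,\dots,X^k)$ are tight in $D$ by \eqref{krylov}, as in Section \ref{exist_sect}. Together with \eqref{fdd}, this proves (iii). \qed

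\section{Proof of Theorem \ref{thm3}}

Put $v(x):=|x|^{1-\alpha}$, with $v(0)=\infty$. Fix $1<q<p<\frac d{\alpha-1}$ with $q\beta<1$. Then ($\mathbf H$) holds with $V=\kappa v$, $R=\infty$ and $\delta=C\kappa$. By Theorems \ref{thm1} and \ref{thm2}, it remains to show that every weak solution is an $L^q$ solution. After a shift in time, it suffices to do this on $[0,1]$.

For $m\in\{1,q\}$ we have $m(\alpha-1)<d$, and therefore $\fint_{B_r(x)}v^m\le C\min\{v^m(x),r^{-m(\alpha-1)}\}$. As in Lemma \ref{lem_w}, this gives
\begin{equation}\label{v_heat}
e^{-\tau A}v^m\le C\min\{v^m,\tau^{-m\beta}\},\qquad\tau>0 .
\end{equation}
Put $\chi_n:=(v\wedge n)^{q-1}$ and $v_n:=v\chi_n$. We claim that
\begin{equation}\label{grad_n}
\int_0^\infty|\nabla e^{-\tau A}v_n(y)|\,d\tau\le C\chi_n(y).
\end{equation}
Since $v_n\le v^q$, the computation in Lemma \ref{lem_ito}(i) bounds this integral by $Cv^{q-1}(y)$. Next, $v_n$ is even, so $\nabla e^{-\tau A}v_n(0)=0$. Since $v_n\le n^{q-1}v$, we have $\|\nabla^2e^{-\tau A}v_n\|_\infty\le Cn^{q-1}\tau^{-2/\alpha-\beta}$ by \eqref{v_heat}. Using also \eqref{heat}, we get
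$$
|\nabla e^{-\tau A}v_n(y)|\le Cn^{q-1}\min\{\tau^{-1/\alpha}|y|^{1-\alpha},\ |y|\,\tau^{-2/\alpha-\beta}\}.
$$
Splitting at $\tau=|y|^\alpha$, we see that the integral is also at most $Cn^{q-1}$. This proves \eqref{grad_n}.

Let $X$ be a weak solution of \eqref{syst}, and put $a_s:=b(s,X_s)$ and $\sigma:=\inf\{s:\int_0^s|a_r|dr\ge\ell\}\wedge1$. For $\eta>0$, the function
$$
\varphi(s,\cdot):=\int_0^{1-s}e^{-(\eta+2\tau)A}v_n\,d\tau
$$
solves $\partial_s\varphi-2A\varphi=-e^{-\eta A}v_n$. By \eqref{v_heat} and \eqref{grad_n}, $0\le\varphi\le C$ and $|\nabla\varphi|\le C\chi_n$. Apply It\^o's formula to $\varphi(s,X^i_s-X^j_s)$ on $[0,\sigma]$, and let $\eta\downarrow0$ using Fatou's lemma. We obtain
\begin{equation}\label{trunc}
\E\int_0^\sigma v_n(X^i_s-X^j_s)\,ds\le C+C\,\E\int_0^\sigma(|a^i_s|+|a^j_s|)\chi_n(X^i_s-X^j_s)\,ds .
\end{equation}
The right-hand side is finite, because $\chi_n$ is bounded.

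Since $\chi_n$ is a nondecreasing function of $v$, we have
\begin{equation}\label{rearr}
v(y)\chi_n(x)\le v_n(x)+v_n(y),\qquad x,y\in\R^d .
\end{equation}
Let $m_n$ be the maximum of the left-hand side of \eqref{trunc} over $i\ne j$. From $|a^i_s|\le\frac\kappa N\sum_{l\ne i}v(X^i_s-X^l_s)$ and \eqref{rearr} we get $m_n\le C+4C\kappa m_n$. So $m_n\le2C$ if $\kappa_0$ is small. Letting $n\to\infty$ and then $\ell\to\infty$, we find that $\E\int_0^1v^q(X^i_s-X^j_s)ds\le2C$. Hence $X$ is an $L^q$ solution.

For \eqref{mv}, take two independent copies $Y^1,Y^2$ of a weak solution. Their drifts are integrable, so \eqref{trunc} holds for $Y^1-Y^2$ with $\sigma=1$ and with a finite right-hand side. By \eqref{rearr},
$$
\E\big[|\bar b(s,Y^1_s)|\,\chi_n(Y^1_s-Y^2_s)\big]\le2\kappa\,\E v_n(Y^1_s-Y^2_s),
$$
and we conclude in the same way. \qed

\appendix

\section{Optimality of the rate}\label{app}

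We justify Example \ref{ex_opt}. The kernel satisfies ($\mathbf H$) with $V\equiv\delta$ and $R=1$. The second coordinate $\zeta^j$ of $X^j$ has no drift, so it is a one-dimensional symmetric stable process, determined by $Z^j$. Put $S_j:=\int_0^1{\rm sign}\,\zeta^j_s\,ds$. The first coordinate of $X^1_1$ equals that of $Z^1_1$ plus $\frac\delta N\sum_{j\ne1}S_j$.

Let $f(x,y):=\sin x_1\,{\rm sign}\,y_2$. Since the $Z^j$ are independent and symmetric,
$$
\E f(X^1_1,X^2_1)=e^{-1}\,\E\Big[\sin\Big(\frac{\delta S_2}N\Big){\rm sign}\,\zeta^2_1\Big]\Big(\E\cos\frac{\delta S_2}N\Big)^{N-2}=\frac{\delta}N\big(c+o(1)\big),
$$
where
$$
c=e^{-1}\int_0^1\E[{\rm sign}\,\zeta^2_s\ {\rm sign}\,\zeta^2_1]\,ds=e^{-1}\int_0^1\PP\big(|\zeta^2_1-\zeta^2_s|<|\zeta^2_s|\big)\,ds>0 .
$$
The second coordinate of $Y_1$ is symmetric, so $\int f\,d\mu_1^{\otimes2}=0$. The lower bound follows.

\end{document}
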